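\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\A{\mathcal{A}}
\newcommand\gal{\mathrm{Gal}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Fp{\Z/p\Z}
\newcommand\cO{\mathcal{O}}
\newcommand\fP{\mathfrak{P}}
\newcommand\PA{\mathcal{P}^0_{\!\A}}

\begin{document}
\title{A short proof of Rosen's theorem on finite algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite algebraic numbers, Frobenius automorphism, linear recurrence, interpolation}

\begin{abstract}
We give a short proof that Rosen's three descriptions of the finite algebraic numbers agree, using partial fractions and Lagrange interpolation. We also prove his density theorem without wreath products or class field theory.
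\end{abstract}

\maketitle

\section{Introduction}
A sequence $a_0,a_1,\ldots\in\Q$ is \emph{recurrent} if there is a monic polynomial $\sum c_kx^k\in\Q[x]$, called a characteristic polynomial, such that $\sum_k c_ka_{n+k}=0$ for all $n\geq0$. Reducing $a_p$ modulo $p$ for each large prime $p$ gives an element of the $\Q$-algebra
\[
\A:=\frac{\prod_p\Fp}{\bigoplus_p\Fp},
\]
in which finitely many primes may always be ignored. The elements obtained in this way are known as \emph{finite algebraic numbers}, and the set of them is denoted $\PA$. Rosen \cite{Ros20} introduced $\PA$ as the counterpart in $\A$ of the algebraic numbers among the complex periods. It has since been used to describe the decomposition of primes in number fields (e.g.\ \cite{RTTY}).

\subsection{Results}
This note gives a simpler proof of the main theorem of \cite{Ros20}. The notation in (2) and (3) is explained in \S\ref{secfun}.

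\begin{theorem}[\cite{Ros20}, Theorem 1.1]
\label{thmain}
For $\alpha\in\A$, the following conditions are equivalent.
\begin{enumerate}
\item There is a recurrent sequence $(a_n)$ with $\alpha=(a_p\bmod p)_p$.
\item We have $\alpha=(g(\phi_p)\bmod p)_p$ for some finite Galois extension $L/\Q$ and some function $g:\gal(L/\Q)\to L$ such that
\begin{equation}
\label{eqg}
g(\sigma\tau\sigma^{-1})=\sigma(g(\tau))\qquad\text{for all }\sigma,\tau.
\end{equation}
\item The element $\alpha$ lies in the $\Q$-span of the matrix coefficients of the Frobenius automorphisms $F:L\otimes\A\to L\otimes\A$, where $L$ runs through all number fields.
\end{enumerate}
\end{theorem}

Rosen proves $(1)\Leftrightarrow(2)$ and $(2)\Leftrightarrow(3)$ separately, both by way of the Galois invariants of $L\otimes L$. He passes from sequences to invariant tensors by a Jordan--Chevalley decomposition, returns by writing a tensor in Galois-symmetric form, and reaches (3) by trace duality and averaging. The treatments in \cite{RTTY} and \cite{HK} also go through $L\otimes L$, and use a normal basis. In the function field version \cite{MSU}, the symmetric forms come from the normal basis theorem and Hilbert's Theorem 90. Yan (\cite{Yan}, Lemma 3.1) proves the single implication $(1)\Rightarrow(2)$ directly, using the Chinese remainder theorem.

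We prove $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$ without putting any expression into symmetric form. The point is that $\alpha$ is known in advance to lie in the subring $\A$ of $L\otimes\A$. This by itself yields \eqref{eqg}. It also means that $\alpha$ is unchanged by any linear projection $L\to\Q$, and such a projection produces matrix coefficients at once. The algebra $L\otimes L$, its invariants, the trace form and normal bases are then unnecessary, and fields that are not Galois need no separate treatment.

The longest proof in \cite{Ros20} is that of the following result, and we shorten it as well. Write $\delta$ for natural density.

\begin{theorem}[\cite{Ros20}, Theorem 1.6]
\label{thdens}
If $f\in\Q[x]$ is non-constant, then
\[
\sup_{(\alpha_p)\in\PA}\delta\big(\{p:f(\alpha_p)=0\}\big)=\delta\big(\{p:f\text{ has a root in }\Fp\}\big).
\]
The supremum is attained exactly when $f$ has a rational root.
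\end{theorem}

Rosen counts centralizers in a wreath product, which he realizes as a Galois group with the help of the Hilbert class field. We instead write down a rule that selects a root of $f$.

Theorem \ref{thmain} is proved in \S\S\ref{secfun}--\ref{secproof}, and Theorem \ref{thdens} in \S\ref{secroots}.

\section{Functions of the Frobenius}
\label{secfun}
Tensor products are taken over $\Q$. For a number field $L$, an integral basis shows that
\[
L\otimes\A=\frac{\prod_p\cO_L/p\cO_L}{\bigoplus_p\cO_L/p\cO_L}.
\]
We regard $L$ and $\A$ as subrings of this ring.

\begin{definition}[\cite{Ros20}, \S4]
The \emph{Frobenius automorphism} $F$ of $L\otimes\A$ raises the $p$-th component to the $p$-th power. Its \emph{matrix coefficients} are the elements
\[
\ell(F(y))=\big(\ell(y^p)\bmod p\big)_p\in\A,
\]
where $y\in L$ and $\ell:L\to\Q$ is a linear form, extended $\A$-linearly to $L\otimes\A$.
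\end{definition}

\noindent By bilinearity, these have the same $\Q$-span as the entries of the matrix of $F$ in any basis of $L$.

Now let $L/\Q$ be Galois with group $\Gamma$, acting on $L\otimes\A$ through $L$. A $\Q$-basis of $\A$ splits $L\otimes\A$ into copies of $L$, so the fixed ring is $\A$. For unramified $p$ we have $\cO_L/p\cO_L=\prod_{\fP|p}\cO_L/\fP$, and each $\fP$ has a Frobenius element $\phi_\fP\in\Gamma$, which induces the $p$-th power map on $\cO_L/\fP$.

For $\tau\in\Gamma$, let $e_\tau\in L\otimes\A$ have component $1$ at the primes $\fP$ with $\phi_\fP=\tau$, and $0$ at the others. For an \emph{arbitrary} function $g:\Gamma\to L$, put
\[
[g]:=\sum_\tau g(\tau)e_\tau=\big(g(\phi_\fP)\bmod\fP\big)_\fP\in L\otimes\A.
\]
The defining property of $\phi_\fP$ then reads
\begin{equation}
\label{eqF}
F(y)=\sum_\tau\tau(y)e_\tau\qquad(y\in L).
\end{equation}
To say that $[g]\in\A$ is to say that, for large $p$, the residue $g(\phi_\fP)\bmod\fP$ lies in $\Fp$ and is the same for all $\fP|p$. This residue is what is meant by $g(\phi_p)\bmod p$, so the equation for $\alpha$ in (2) is $\alpha=[g]$.

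\begin{lemma}[cf.\ \cite{RTTY}, \S2.3]
\label{lemfix}
If $g$ satisfies \eqref{eqg}, then $[g]\in\A$. Conversely, if $[g]\in\A$, then $[g]=[g']$ for some $g'$ satisfying \eqref{eqg}.
\end{lemma}
\begin{proof}
Since $\phi_{\sigma\fP}=\sigma\phi_\fP\sigma^{-1}$, we have $\sigma(e_\tau)=e_{\sigma\tau\sigma^{-1}}$, and so
\[
\sigma[g]-[g]=\sum_\tau\big(\sigma(g(\tau))-g(\sigma\tau\sigma^{-1})\big)\,e_{\sigma\tau\sigma^{-1}}.
\]
The non-zero $e_\tau$ are orthogonal idempotents, hence linearly independent over $L$. Therefore $[g]\in\A$ if and only if the identity in \eqref{eqg} holds whenever $e_\tau\neq0$. The set of such $\tau$ is stable under conjugation, and we take $g'$ to be $g$ on this set and $0$ elsewhere.
\end{proof}

\section{Proof of the main theorem}
\label{secproof}

\begin{proof}[Proof of Theorem \ref{thmain}]
$(1)\Rightarrow(2)$. Let $L$ be any Galois number field splitting a characteristic polynomial of $(a_n)$. By partial fractions, the rational function $\sum a_nx^n$ is a polynomial plus an $L$-linear combination of series $(1-\lambda x)^{-k-1}=\sum_n\binom{n+k}{k}\lambda^nx^n$ with $\lambda\in L$. Hence $a_n=\sum_\lambda Q_\lambda(n)\lambda^n$ for large $n$, with $Q_\lambda\in L[x]$. Since $Q_\lambda(p)\equiv Q_\lambda(0)$ modulo every large prime $p$, equation \eqref{eqF} gives
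\[
\alpha=\sum_\lambda Q_\lambda(0)F(\lambda)=[g],\qquad\text{where }g(\tau):=\sum_\lambda Q_\lambda(0)\tau(\lambda).
\]
As $\alpha\in\A$, Lemma \ref{lemfix} gives (2).

\smallskip
$(2)\Rightarrow(3)$. Write $L=\Q(\theta)$. The conjugates $\tau(\theta)$ are distinct, so Lagrange interpolation gives $h=\sum b_jx^j\in L[x]$ with $h(\tau(\theta))=g(\tau)$ for all $\tau$. By \eqref{eqF},
\[
\alpha=[g]=\sum_jb_jF(\theta^j).
\]
Apply any linear form $\ell:L\to\Q$ with $\ell(1)=1$. The left side is unchanged, because $\alpha\in\A$. The $j$-th term on the right becomes the matrix coefficient attached to $\theta^j$ and the form $z\mapsto\ell(b_jz)$.

\smallskip
$(3)\Rightarrow(1)$. Absorbing scalars into the linear forms, write $\alpha=\sum_i\ell_i(F(y_i))$, where each $y_i$ is a non-zero element of a number field $L_i$ and $\ell_i:L_i\to\Q$ is linear. The rational sequence $a_n:=\sum_i\ell_i(y_i^n)$ satisfies $\alpha=(a_p\bmod p)_p$. If $f=\sum c_kx^k$ is the product of the minimal polynomials of the $y_i$, then
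\[
\sum_kc_ka_{n+k}=\sum_i\ell_i\big(y_i^nf(y_i)\big)=0,
\]
so $(a_n)$ is recurrent.
\end{proof}

\begin{remark}
No step enlarges the field. Thus, for a fixed Galois number field $L$, the recurrences whose characteristic polynomial splits in $L$, the functions on $\gal(L/\Q)$ satisfying \eqref{eqg}, and the $\Q$-span of the matrix coefficients for $L$ all give the same subset of $\A$. This includes Theorem 4.2 of \cite{Ros20}. Also $f(0)\neq0$ in the last step, so the theorem is unaffected if one forbids $0$ as a characteristic root.
\end{remark}

\begin{remark}
The expression of $a_p$ modulo $p$ as a combination of $p$-th powers is taken from \cite{Ros20}. The interpolation step is an elementary form of the surjectivity of the map used there from $L\otimes L$ to functions on $\Gamma$. The saving is that we need to know nothing about how $\Gamma$ acts on the $Q_\lambda$ or the $b_j$.
\end{remark}

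\begin{remark}
The sequence that the proof attaches to $g$ is $a_n=\ell(h(\theta^n))$. For the sign character of a quadratic field $\Q(\sqrt D)$, take $\theta=\sqrt D$ and $h=x/\sqrt D$. Then $a_p=D^{(p-1)/2}$ for odd $p$, and we recover Euler's criterion.
\end{remark}

\section{Roots of polynomials}
\label{secroots}
We turn to Theorem \ref{thdens}. As in \cite{Ros20}, we enlarge a splitting field of $f$ by square roots. Ours are chosen so as to tell the roots of $f$ apart by the quadratic characters of their translates, a device borrowed from the root-finding algorithms of Berlekamp \cite{Ber} and Rabin \cite{Rab}. One lemma is required.

\begin{lemma}
\label{lemdeg}
Let $\lambda\neq\mu$ be algebraic numbers. As $N\to\infty$, the degree of
\[
K_N(\lambda,\mu):=\Q\Big(\lambda,\ \mu,\ \sqrt{(\lambda+j)(\mu+j)}\ :\ 1\leq j\leq N\Big)
\]
tends to infinity.
\end{lemma}
\begin{proof}
Otherwise the union of these nested fields is a number field $K$. Embed $K$ in $\Q_p$, where $p$ splits completely in $K$ and is so large that $\lambda,\mu\in\Z_p$ and $\lambda-\mu\in\Z_p^\times$. Choose $j\geq1$ with $\lambda+j\equiv p\pmod{p^2}$. Then $(\lambda+j)(\mu+j)$ has valuation $1$, although it is a square in $K$.
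\end{proof}

\begin{proof}[Proof of Theorem \ref{thdens}]
By \S\ref{secproof}, the elements of $\PA$ are the $\alpha=[g]$ with $g$ satisfying \eqref{eqg}, and we may take $L$ to contain the roots of $f$. For large $p$ and $\fP|p$, we have $f(\alpha_p)=0$ if and only if $f(g(\phi_\fP))=0$. Moreover, distinct roots of $f$ stay distinct modulo $\fP$, so $f$ has a root in $\Fp$ if and only if $\phi_\fP$ fixes a root of $f$. Call $\tau\in\Gamma$ \emph{bad} if it fixes a root of $f$ but $f(g(\tau))\neq0$. By the Chebotarev density theorem,
\[
\delta\big(\{p:f\text{ has a root in }\Fp\}\big)-\delta\big(\{p:f(\alpha_p)=0\}\big)=\frac{\#\{\tau\text{ bad}\}}{\#\Gamma}.
\]
If $f$ has a rational root, take $g$ constant with that value; then no element is bad. Assume from now on that $f$ has no rational root. The identity is then bad for every $g$, since $g(1)\in\Q$ by \eqref{eqg}. It remains to make the proportion of bad elements arbitrarily small.

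Let $L$ be the splitting field of $\prod_{j=1}^Nf(x^2-j)$. When $\tau\in\Gamma$ fixes a root $\lambda$ of $f$, set
\[
s(\tau,\lambda):=\left(\frac{\tau(\sqrt{\lambda+j})}{\sqrt{\lambda+j}}\right)_{1\leq j\leq N}\in\{\pm1\}^N.
\]
This does not depend on the choice of square roots, so $s(\sigma\tau\sigma^{-1},\sigma\lambda)=s(\tau,\lambda)$. Among the roots fixed by $\tau$, let $g(\tau)$ be the one whose vector $s(\tau,\lambda)$ is lexicographically least. Put $g(\tau)=0$ if $\tau$ fixes no root, or if the least vector is shared by two distinct roots. Then $g$ satisfies \eqref{eqg}.

A bad $\tau$ fixes two roots $\lambda\neq\mu$ with $s(\tau,\lambda)=s(\tau,\mu)$, so it fixes the subfield $K_N(\lambda,\mu)$ of $L$ pointwise. The proportion of bad elements is therefore at most
\[
\sum_{\lambda\neq\mu}\frac{1}{[K_N(\lambda,\mu):\Q]},
\]
the sum being over pairs of roots of $f$. By Lemma \ref{lemdeg}, this tends to $0$ as $N\to\infty$.
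\end{proof}

\end{document}
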